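\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conv}[thm]{Conventions}
\newtheorem*{question}{Question}
\newcommand{\MC}{\mathit{MC}}
\newcommand{\MCC}{\mathit{MCC}}
\newcommand{\HC}{H_{\mathcal C}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coll}{\operatorname{coll}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Z}{\mathbb Z}

\title[Finite coincidence sets]{Finite coincidence sets, almost injective points and Hopf--Ganea homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koschorke's strong Nielsen number $N^\#$ is a lower bound for the minimum numbers $\MCC$ of components and $\MC$ of points in a coincidence set. We prove, for arbitrary manifolds, that $N^\#$ vanishes only if the underlying bordism invariant $\omega^\#$ does. For maps from a sphere to any manifold we show that $\MC$ is either infinite or equal to $\MCC$, and we give a necessary and sufficient condition for finiteness. The main geometric fact is that a homotopy class which admits one finite fiber admits two, and that one which admits three admits any number.

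If $\pi_1(N)$ has at most two elements, the Hopf--Ganea homomorphism is the only finiteness obstruction for maps $S^m\to N^n$ with $m\le 2n-1$. This bound cannot be raised to $2n$. In general not even $\omega^\#$ decides finiteness: a map from $S^{29}$ to a Grassmannian has $\omega^\#=0$ and $\MC=\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In this paper we study when two maps can be deformed so that they agree in only finitely many points, and how many points are then needed.

Let $f_1,f_2\colon M\to N$ be maps between smooth connected manifolds without boundary, of dimensions $m$ and $n$, with $M$ compact. Write $C(f_1,f_2)$ for the set on which they agree, and put
\begin{align}
\MC(f_1,f_2)&:=\min\{\#C(f_1',f_2')\mid f_1'\sim f_1,\ f_2'\sim f_2\},\\
\MCC(f_1,f_2)&:=\min\{\#\pi_0(C(f_1',f_2'))\mid f_1'\sim f_1,\ f_2'\sim f_2\}.
\end{align}
It suffices to deform $f_1$ (cf Brooks \cite{Br}). The pair is \emph{loose} if these numbers vanish.

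Generically $C=C(f_1,f_2)$ is a submanifold of $M$ with an isomorphism $\nu(C,M)\cong f_1^*TN|C$. Constant paths lift $C$ to the space
\[
E(f_1,f_2):=\{(x,\theta)\mid x\in M,\ \theta\text{ a path from }f_1(x)\text{ to }f_2(x)\}.
\]
The class of these data up to bordism in $M\times I$ is Koschorke's invariant $\omega^\#(f_1,f_2)$. Each path component $A$ of $E(f_1,f_2)$ determines a \emph{Nielsen class} $C_A\subset C$, with bordism class $\omega^\#_A$. The class is \emph{strongly essential} if $\omega_A^\#\ne0$, and $N^\#(f_1,f_2)$ is the number of such classes. The basic estimates of Koschorke \cite[Theorem 1.2]{K1} are
\begin{equation}\label{chain}
N^\#(f_1,f_2)\le \MCC(f_1,f_2)\le \MC(f_1,f_2)
\end{equation}
and, for $n\ge3$,
\begin{equation}\label{upper}
\MCC\le\#\pi_0(E(f_1,f_2)),\qquad
\MC\le \#\pi_0(E(f_1,f_2))\ \text{ or }\ \MC=\infty .
\end{equation}

\begin{question}
Can $\omega^\#$ force more Nielsen classes to be nonempty than $N^\#$ counts? When is $\MC$ finite, and does it then agree with $\MCC$?
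\end{question}

The first question arises because the nulbordisms of different Nielsen classes might be forced to intersect (cf \cite[Remark 2.3]{K1}, \cite[Remark 4.10]{K2}). It is known that $N^\#=0$ implies $\omega^\#=0$ when $m\le2n-2$ \cite{K2}, for roots and selfcoincidences \cite{K1}, and when $M$ is a sphere \cite[Theorem 1.30]{K3}. In Section \ref{sec2} we settle the general case.

\begin{thm}\label{norm}
For all maps $f_1,f_2\colon M\to N$, the union of the strongly essential Nielsen classes represents $\omega^\#(f_1,f_2)$. In particular $N^\#(f_1,f_2)=0$ if and only if $\omega^\#(f_1,f_2)=0$.
\end{thm}

For the second question let $M=S^m$. Let $p\colon Q\to N$ be the universal covering and put $k:=\#\pi_1(N)$. The cases $n\le2$ are treated in \cite{K1}, and all pairs are loose if $m<n$ or if $Q$ is noncompact and $n\ge3$ (cf \cite[Corollary 6.3]{K1}). \emph{Outside Section \ref{sec2} we therefore assume that $m\ge n\ge3$ and that $Q$ is compact.}

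Choose a closed ball $B\subset Q$ with center $y$. Inclusions induce homomorphisms
\begin{equation}\label{je}
\pi_m(Q)\xrightarrow{\ j\ }\pi_m(Q,Q-y)\xleftarrow{\ e\ }
\pi_m(B,B-y)\cong\pi_{m-1}(S^{n-1}).
\end{equation}
The kernel of the total Hopf--Hilton homomorphism $h$ is
\[
\ker h=\{\alpha\in\pi_{m-1}(S^{n-1})\mid
(\iota_1+\iota_2)\circ\alpha=\iota_1\circ\alpha+\iota_2\circ\alpha\},
\]
where $\iota_1,\iota_2$ are the two inclusions of $S^{n-1}$ in $S^{n-1}\vee S^{n-1}$.

\begin{thm}\label{main}
Let $f_1,f_2\colon S^m\to N$ be any maps. Choose liftings $\tilde f_1,\tilde f_2$ to $Q$ and put $d:=[\tilde f_1]-[\tilde f_2]\in\pi_m(Q)$.

{\rm(i)} $\MC(f_1,f_2)$ is finite if and only if
\[
j(d)\in\begin{cases}
e(\pi_{m-1}(S^{n-1}))&\text{if }k\le2;\\
e(\ker h)&\text{if }k\ge3.
\end{cases}
\]

{\rm(ii)} If $\MC(f_1,f_2)$ is finite, then $\MC(f_1,f_2)=\MCC(f_1,f_2)$.

{\rm(iii)} Let $k\ge2$. If $j(d)=0$ for some choice of liftings, then $\MC(f_1,f_2)=\MC(f_2,f_2)\le1$. Otherwise $\MCC(f_1,f_2)=k$.
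\end{thm}

In \cite{K1} the equality (ii) is proved under either of two extra hypotheses. One is that $\omega^\#\neq0$ and one of the maps belongs to some loose pair (Theorem 1.8 there). The other is that the suspension $E\colon\pi_{m-1}(S^{n-1})\to\pi_m(S^n)$ is injective (Theorem 1.14 there). The sufficient condition for finiteness in \cite[Theorem 6.9]{K1} assumes that $f_2$ belongs to a loose pair and that a certain group $X_m(N)$ vanishes. The closest earlier result is Koschorke's later theorem \cite[Theorem 1.30]{K5}. It is the case $Q=S^n$ of (i) and (ii), where $j$ is bijective and $e$ becomes $E$. Note that $\MCC$ cannot be replaced by $N^\#$ in (ii) (cf \cite[Example 1.17]{K3}). For the value of $\MC(f_2,f_2)$ see \cite[Section 1]{K4}.

The substance of Theorem \ref{main} is that the fundamental group enters (i) only through the alternative $k\le2$ or $k\ge3$. This is best expressed in terms of the following notion.

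\begin{definition}[cf Wyler \cite{Wy}, Koschorke {\cite[Definition 6.12]{K1}}]
A point of $Q$ is \emph{almost injective} for $f\colon S^m\to Q$ if its preimage is finite. For $d\in\pi_m(Q)$ let $\lambda(d)$ be the supremum of the numbers of almost injective points of the maps in the class $d$.
\end{definition}

\begin{thm}\label{tri}
For every closed simply connected $n$--manifold $Q$ and every $d\in\pi_m(Q)$,
\[
\lambda(d)=\begin{cases}
0&\text{if }j(d)\notin\im e;\\
2&\text{if }j(d)\in\im e\text{ but }j(d)\notin e(\ker h);\\
\infty&\text{if }j(d)\in e(\ker h).
\end{cases}
\]
\end{thm}

When $Q$ is a sphere, a class with one almost injective point is a suspension, and the opposite pole is a second such point. A general manifold has no opposite pole. In Section \ref{sec3} we produce the second point by letting it travel along a nulhomotopy. Theorem \ref{main} is deduced in Section \ref{sec4}.

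Next we ask when the condition $j(d)\in\im e$ is detected by a Hopf invariant. Collapsing $\partial B$ gives a pinch map $Q\to S^n\vee Q$, whose first component we denote by $\coll\colon Q\to S^n$. The \emph{Hopf--Ganea invariant} $\HC(d)$ is the component of the image of $d$ in the kernel of $\pi_m(S^n\vee Q)\to\pi_m(S^n\times Q)$. (We use a single ball, as in \cite{K5}.) Koschorke asked whether this is the only obstruction to the finiteness of $\MC(f,*)$. He proved that it is when $N$ is $q$--connected and $m\le2n+q-3$ \cite[Theorem 7.6]{K1}. If $\pi_1(N)\ne0$, this means $m\le 2n-3$.

\begin{thm}\label{range}
Let the universal covering $Q$ be $q$--connected, $q\ge1$, and let
\[
m\le 2n+q-2 .
\]
If $m=2n+q-2$ and $q\ge2$, assume that the algebra $H^*(Q;\mathbb Q)$ is not generated by a single class of degree $q+1$. Then for all $d\in\pi_m(Q)$
\[
j(d)\in\im e\quad\Longleftrightarrow\quad \HC(d)=0 .
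\]
\end{thm}

Since $q=1$ is always allowed, the hypotheses hold for every $N$ when $m\le2n-1$.

\begin{cor}\label{cor}
Assume the hypotheses of Theorem \ref{range}, and let $f_1,f_2,d$ be as in Theorem \ref{main}.

{\rm(i)} If $k\le2$, then $\MC(f_1,f_2)$ is finite if and only if $\HC(\tilde f_1)=\HC(\tilde f_2)$.

{\rm(ii)} If $k\ge3$ and $\ker E\subset\ker h$ (as is the case for $m=2n-1$), then $\MC(f_1,f_2)$ is finite if and only if $\HC(\tilde f_1)=\HC(\tilde f_2)$ and $\coll_*(d)\in E(\ker h)$.

{\rm(iii)} If $E$ is injective, then $\MCC(f_1,f_2)=N^\#(f_1,f_2)$, whether or not $\MC(f_1,f_2)$ is finite.
\end{cor}

\begin{example}[cf Berstein--Hilton \cite{BH}]\label{BHex}
Let $d\in\pi_6(S^3)$ have order $3$. Then $\HC(d)=0$, since it lies in $\pi_6(S^5)\cong\Z_2$. But $d$ is not a suspension, since $\pi_5(S^2)\cong\Z_2$. So $\MC(d,*)=\infty$. Hence the general bound $2n-1$ cannot be replaced by $2n$, and the cohomological assumption in Theorem \ref{range} cannot simply be dropped.
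\end{example}

In this example $\omega^\#$ still shows that $\MC$ is infinite. For all spherical space forms $\omega^\#$ decides the finiteness of $\MC(f,*)$ in every dimension (cf \cite[Corollary 6.10]{K1}), and one would like this to hold for every target. It does not.

\begin{thm}\label{counter}
Let $N=\widetilde G_{9,2}$ be the simply connected $14$--manifold of oriented planes in $\mathbb R^9$. There is a map $f\colon S^{29}\to N$ such that
\[
\omega^\#(f,*)=0\qquad\text{and}\qquad\MC(f,*)=\infty .
\]
\end{thm}

Thus already for $m=2n+1$ no condition on $\omega^\#$ can replace the criterion in Theorem \ref{main}(i). Theorem \ref{range} and its corollary are proved in Section \ref{sec5}, and Theorem \ref{counter} in Section \ref{sec6}.

Some borderline questions remain. We do not determine the exact range of Corollary \ref{cor}(i) for each individual $n$. Nor do we know whether Theorem \ref{range} can fail for an excluded manifold which is not a homotopy sphere.

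\begin{conv}
All spaces whose higher homotopy groups we use are simply connected, so base points are suppressed. Maps are often not distinguished from their homotopy classes. A constant map is written $*$, and $\deg^\#(f):=\omega^\#(f,*)$. The symbol $0$ also denotes the bordism class of the empty manifold.
\end{conv}

\section{Strongly essential Nielsen classes}\label{sec2}

In this section $M$ and $N$ are arbitrary. We may assume that $(f_1,f_2)$ is smooth and transverse to the diagonal. For a set $S$ of path components of $E(f_1,f_2)$, let $C_S$ be the union of the corresponding Nielsen classes and let $\omega_S^\#$ be its bordism class.

We realize a given nulbordism as part of the coincidence set of a homotopy, in the spirit of Hatcher--Quinn \cite{HQ}. The same homotopy then moves the other classes out of its way.

\begin{prop}\label{remove}
If $A\notin S$ and $\omega_A^\#=0$, then $\omega^\#_{S\cup\{A\}}=\omega_S^\#$.
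\end{prop}

\begin{proof}
Regard $f_1,f_2$ as maps on $M\times I$ which do not depend on $t\in I$. Consider the fibration
\[
\mathcal P:=\{(x,t,\theta)\mid\theta\text{ a path in }N,\ \theta(1)=f_2(x)\}\longrightarrow M\times I .
\]
Its fibers are contractible. A section $\Theta$ determines a map $g\colon M\times I\to N$ by $g(x,t):=\Theta(x,t)(0)$. At a coincidence point of $(f_1,g)$ the path $\Theta(x,t)$ runs from $f_1(x)$ to $f_2(x)$. So if $(f_1,g)$ is smooth and transverse to the diagonal, the manifold $C(f_1,g)$ is lifted to $E(f_1,f_2)$ and its normal bundle is identified with $f_1^*TN$. The section $\Theta_0$ of constant paths has $g=f_2$ and gives the product bordism of $C(f_1,f_2)$.

Let $W\subset M\times[0,1)$ be a nulbordism of $C_A\times0$ whose data are a product for $t\le2\varepsilon$. Take $\varepsilon$ so small that $W$ lies below the level $1-2\varepsilon$, and put $K:=M\times([0,\varepsilon]\cup[1-\varepsilon,1])$. Define $\Theta$ on $K$ to be $\Theta_0$, and on $W$ by the given lifting of $W$ to $A$.

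Let $T$ be a thin closed tubular neighborhood of $W$. On $T$ put $g:=\exp_{f_1}(\zeta)$, where $\zeta$ is a smooth section of $f_1^*TN$ which vanishes exactly on $W$, does so transversely, and makes $(f_1,g)$ induce the given isomorphism $\nu(W)\cong f_1^*TN|W$. For $t\le2\varepsilon$ the section defined by $\exp_{f_1}(\zeta)=f_2$ also has these properties. By a partition of unity, and after shrinking $T$, we may therefore assume that $g=f_2$ on $T\cap K$.

The set $K\cup W$ is a deformation retract of $K\cup T$, and $(x,t,\theta)\mapsto(x,t,\theta(0))$ is a fibration $\mathcal P\to M\times I\times N$. Hence $\Theta$ extends over $K\cup T$ with initial points $g$. It then extends over $M\times I$, because the fibers of $\mathcal P$ are contractible. Finally make $(f_1,g)$ smooth and transverse by a homotopy of $g$ which is stationary near $W\cup M\times\partial I$, and cover it by a homotopy of $\Theta$ which is stationary there.

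The part $W_S$ of $C(f_1,g)$ which is lifted to the components in $S$ is a bordism from $C_S$ to $C_S$. It is disjoint from $W$, since $W\subset C(f_1,g)$ is lifted to $A$. Thus $W\cup W_S$ is an embedded bordism from $C_A\cup C_S$ to $C_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Only finitely many Nielsen classes are nonempty. Use Proposition \ref{remove} to discard, one at a time, those which are not strongly essential.
\end{proof}

\section{Almost injective points}\label{sec3}

Let $Y=\{y_1,\dots,y_\ell\}\subset Q$ and choose disjoint closed balls $B_i$ centered at $y_i$. Orient $Q$, and identify all balls with the unit ball so as to preserve orientations. As in \eqref{je} we have homomorphisms
\[
\pi_m(Q)\xrightarrow{\ j_Y\ }\pi_m(Q,Q-Y)\xleftarrow{\ e_i\ }\pi_{m-1}(S^{n-1}).
\]
Any two sets of $\ell$ points in $Q$ are ambient isotopic. So we may place $Y$ wherever it is convenient. In particular $Y$ always lies inside some ball. A map which misses a point can be pushed off any given ball, and therefore
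\begin{equation}\label{ball}
j(d)=0\quad\Longrightarrow\quad j_Y(d)=0 .
\end{equation}

\begin{lem}\label{local}
We have $\lambda(d)\ge\ell$ if and only if $j_Y(d)=\sum e_i(\alpha_i)$ for some $\alpha_i\in\pi_{m-1}(S^{n-1})$. In that case $d$ has a representative for which each $y_i$ has one preimage point, near which the map is the cone on $\alpha_i$.
\end{lem}

\begin{proof}
Let $f\in d$ have finite preimage $X=f^{-1}(Y)$. By the relative Hurewicz theorem, the identity of $S^m$ equals, in $\pi_m(S^m,S^m-X)$, the sum of small discs around the points of $X$. The map $f$ takes each of these discs to a class in the image of some $e_i$.

Conversely, $\sum e_i(\alpha_i)$ is represented by a map $(D^m,S^{m-1})\to(Q,Q-Y)$ with the stated behavior over $Y$. If this class equals $j_Y(d)$, its boundary is nulhomotopic in $Q-Y$. Attaching a nulhomotopy gives $f'\colon S^m\to Q$ with $j_Y(d-[f'])=0$. So $d$ is obtained from $f'$ by adding a map into $Q-Y$.
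\end{proof}

The next proposition is the new geometric step.

\begin{prop}\label{two}
If $j(d)\in\im e$, then $\lambda(d)\ge2$.
\end{prop}

\begin{proof}
Let $j(d)=e(\alpha)$, and put $y_1:=y$ and $B_1:=B$. Since $\partial j=0$, the map $\alpha\colon S^{m-1}\to\partial B_1$ extends to a map
\[
u\colon D^m\longrightarrow Q-\mathring B_1 .
\]
We may assume that $y_2:=u(0)\notin B_1$. Give $Q$ a Riemannian metric in which $B_1$ is a Euclidean unit ball. Choose $\varepsilon<1$ smaller than the injectivity radius, and so small that the closed $\varepsilon$--ball $B_2$ about $y_2$ misses $B_1$. Put $Y:=\{y_1,y_2\}$ and
\begin{align*}
\mathcal E&:=\{(x,z)\in D^m\times(Q-y_1)\mid z\ne u(x)\},\\
\mathcal S&:=\{(x,z)\in D^m\times Q\mid \operatorname{dist}(z,u(x))=\varepsilon\}.
\end{align*}
Then $\mathcal S\subset\mathcal E$, because $\operatorname{dist}(u(x),y_1)\ge1$. Both spaces are fiber bundles over $D^m$: the first is pulled back by $u$ from the bundle of pairs of distinct points in $Q-y_1$ (cf Fadell--Neuwirth \cite{FN}), and the second from the tangent sphere bundle of $Q$. As $D^m$ is contractible, the inclusions of the fibers over $0$,
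\begin{equation}\label{fibers}
Q-Y\subset\mathcal E\qquad\text{and}\qquad\partial B_2\subset\mathcal S,
\end{equation}
are homotopy equivalences.

Using the linear structure of $B_1$, define
\[
\gamma_t\colon S^{m-1}\to\mathcal E,\qquad
\gamma_t(x):=\bigl(tx,\ (1-\varepsilon)\alpha(x)\bigr),\qquad 0\le t\le1 .
\]
This takes values in $\mathcal E$, since $(1-\varepsilon)\alpha(x)\in\mathring B_1-y_1$ while $u(tx)\notin\mathring B_1$. The map $\gamma_0$ lies in the fiber $Q-Y$ and represents $\partial e_1(\alpha)$. The map $\gamma_1$ lies in $\mathcal S$, because $u=\alpha$ on $S^{m-1}$. By \eqref{fibers} there is a $\beta\in\pi_{m-1}(S^{n-1})$ with
\[
\partial e_1(\alpha)=\partial e_2(\beta)\quad\text{in }\pi_{m-1}(Q-Y).
\]
Hence $e_1(\alpha)-e_2(\beta)=j_Y(d')$ for some $d'\in\pi_m(Q)$. Passing to $\pi_m(Q,Q-y_1)$ kills the image of $e_2$, so $j(d')=e(\alpha)=j(d)$. By \eqref{ball} we get $j_Y(d)=j_Y(d')$, and Lemma \ref{local} applies.
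\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
By Lemma \ref{local} and Proposition \ref{two}, the conditions $\lambda(d)\ge1$, $j(d)\in\im e$ and $\lambda(d)\ge2$ are equivalent. The rest follows Koschorke's calculation for spheres in \cite[proof of Corollary 6.10]{K1}.

Suppose that $\lambda(d)\ge3$. Take $B_1=B$, and take $B_1,B_2,B_3$ inside a larger ball $B'$. Write $j_Y(d)=\sum_{i=1}^3e_i(\alpha_i)$; then $j(d)=e(\alpha_1)$. Apply $\partial$ and collapse $Q$ onto $B'/\partial B'=S^n$. This gives
\[
s_1\circ\alpha_1+s_2\circ\alpha_2+s_3\circ\alpha_3=0\quad\text{in }\pi_{m-1}(S^n-Y),
\]
where $s_i$ is the inclusion of $\partial B_i$. The classes $\iota_1:=-s_2$ and $\iota_2:=-s_3$ define a homotopy equivalence $S^{n-1}\vee S^{n-1}\simeq S^n-Y$, and $s_1=\iota_1+\iota_2$. Thus $(\iota_1+\iota_2)\circ\alpha_1=\iota_1\circ\beta_1+\iota_2\circ\beta_2$ for some $\beta_1,\beta_2$. Projection to the two spheres shows that $\beta_1=\beta_2=\alpha_1$. So $\alpha_1\in\ker h$.

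Conversely let $j(d)=e(\alpha)$ with $\alpha\in\ker h$. Given $\ell$, place $B_1,\dots,B_\ell$ inside $B$. The equation $j(d)=e(\alpha)$ holds already in $\pi_m(Q,Q-\mathring B)$. So $j_Y(d)$ is the image of
\[
(s_1+\dots+s_\ell)\circ\alpha\in\pi_{m-1}(B-Y)\cong\pi_m(B,B-Y).
\]
Since $\alpha\in\ker h$, this element is $\sum s_i\circ\alpha$, by induction on $\ell$. Hence $j_Y(d)=\sum e_i(\alpha)$ and $\lambda(d)\ge\ell$.
\end{proof}

\section{Minimum numbers of spherical maps}\label{sec4}

For $u,v\in\pi_m(Q)$ put $\mu(u,v):=\MC(p\circ u,p\circ v)$. Placing two pairs of maps on opposite hemispheres gives the inequality
\begin{equation}\label{sub}
\mu(u\pm u',v\pm v')\le\mu(u,v)+\mu(u',v')
\end{equation}
(cf \cite[Proposition 6.2]{K1}). It holds equally for $\MC(u,v)$, formed in $Q$. Every vector bundle of positive rank over $S^m$ has a section with at most one zero. Pushing a map along such a section of the pulled back tangent bundle shows that
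\begin{equation}\label{self}
\mu(v,v)\le1 .
\end{equation}
As in \cite{K3}, we split a pair into a root part and a selfcoincidence part.

\begin{proof}[Proof of Theorem \ref{main}]
Let $u=[\tilde f_1]$ and $v=[\tilde f_2]$, so that $(u,v)=(d,0)+(v,v)$. By \eqref{sub} and \eqref{self}, $\mu(u,v)$ is finite if and only if $\mu(d,0)$ is. The latter means that, for some map in the class $d$, all $k$ points of a fiber of $p$ are almost injective. This is equivalent to $\lambda(d)\ge k$. So (i) follows from Theorem \ref{tri}.

We have $\#\pi_0(E(f_1,f_2))=k$, and the Nielsen classes are the disjoint closed sets $C(\tilde f_1,g\circ\tilde f_2)$, where $g$ runs through the deck transformations. If $k=1$, then (ii) follows from \eqref{upper}, since $\MC$ and $\MCC$ vanish simultaneously. So let $k\ge2$.

Suppose that $j(d)=0$ for some choice of liftings. Then $\mu(d,0)=0$ by \eqref{ball}. Now \eqref{sub} gives $\mu(u,v)=\mu(v,v)\le1$, and hence also $\MC(f_1,f_2)=\MCC(f_1,f_2)$.

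Suppose that $j(d)\ne0$ for every choice of liftings. We claim that no pair $(u,g_*v)$ is loose in $Q$. Otherwise choose a deck transformation $g'\ne g$. The pair $(g'_*v,g_*v)$ is loose, so by \eqref{sub} in $Q$ the pair $(u-g'_*v,0)$ is loose too. This says that $j(u-g'_*v)=0$, contrary to our assumption. Therefore every pair homotopic to $(f_1,f_2)$ has $k$ nonempty Nielsen classes. By \eqref{upper} we obtain $\MCC(f_1,f_2)=k$ and $\MC(f_1,f_2)\in\{k,\infty\}$. This proves (ii) and (iii).
\end{proof}

The proof also shows, for every $k$, that
\begin{equation}\label{liftloose}
(\tilde f_1,\tilde f_2)\text{ is loose}\quad\Longrightarrow\quad\MC(f_1,f_2)\le1 .
\end{equation}

\section{Hopf--Ganea invariants and finiteness}\label{sec5}

We use the following results of Koschorke. The degree $\deg^\#(d)$ lies in $\pi_m(S^n\wedge(\Omega Q)^+)$, the bordism group of framed codimension $n$ submanifolds of $S^m$ with a map to $\Omega Q$. Let $\In\colon S^n\to S^n\wedge(\Omega Q)^+$ be the inclusion at the constant loop.
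\begin{enumerate}
\item[(a)] $\HC(d)=0$ if and only if $\deg^\#(d)\in\im\In_*$ \cite[Theorem 7.2 and proof of Corollary 7.4]{K1}.
\item[(b)] An isolated root of index $\alpha$ contributes $\pm\In_*E\alpha$ to the degree \cite[Section 3]{K1}. So by Lemma \ref{local}, $j(d)=e(\alpha)$ implies $\deg^\#(d)=\pm\In_*E\alpha$ and $\HC(d)=0$.
\item[(c)] If $Q$ is $q$--connected, $m\le2n+q-3$ and $\HC(d)=0$, then $\MC(d,*)<\infty$, that is, $j(d)\in\im e$ \cite[Theorem 7.6]{K1}.
\item[(d)] If $m\le2n-3$ and $\deg^\#(d)=0$, then $j(d)=0$ \cite[Theorem 6.5(b)]{K1}.
\end{enumerate}

When $\pi_2(Q)$ is infinite, a circle bundle converts the finiteness problem into a looseness problem.

\begin{lem}\label{circle}
Let $n\ge4$ and let $\rho\colon V\to Q$ be a principal circle bundle with $V$ simply connected. Let $\hat d\in\pi_m(V)$ and $d=\rho_*\hat d$.

{\rm(i)} The conditions $\HC(d)=0$, $\deg^\#(\hat d)=0$ and $\deg^\#(d)=0$ are equivalent.

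{\rm(ii)} $\MC(d,*)$ is finite if and only if $(\hat d,*)$ is loose.
\end{lem}

\begin{proof}
A fiber of $\rho$ is a nulhomotopic circle in a manifold of dimension at least $5$, so it lies inside a ball. In this situation Koschorke \cite[proof of Theorem 6.5(a)]{K1} constructs homomorphisms $a$ and $b$ with
\[
\deg^\#(\hat d)=a(\deg^\#(d)),\qquad\deg^\#(d)=b(\deg^\#(\hat d)).
\]
Here $a$ replaces a framed manifold $C\to\Omega Q$ by a regular fiber of the holonomy map $C\to\Omega Q\to S^1$. If the loops are constant, this fiber is empty. So $a\circ\In_*=0$, and (i) follows from (a).

If $\hat d$ has a representative which misses a point, then it has one which misses a fiber, and $(d,*)$ is loose. Conversely, suppose that a representative of $d$ has an almost injective point. Lift it to a representative of $\hat d$. The image of the lifting meets the corresponding circle in only finitely many points, so the lifting is not surjective.
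\end{proof}

For the other cases we identify the one obstruction which survives in dimension $2n+q-2$, and we show that it is a cup product which has to vanish. In the next two lemmas assume that
\begin{equation}\label{dims}
Q\text{ is }q\text{--connected},\qquad q\ge1,\qquad n\ge2q+2,\qquad m=2n+q-2 .
\end{equation}

Put $Q_0:=Q-\mathring B$. Let $P\to Q$ be the path fibration and let $F\subset P$ be the preimage of $Q_0$. Then $F$ is simply connected and $\pi_m(Q,Q_0)\cong\pi_m(P,F)\cong\pi_{m-1}(F)$. Let $\delta\in\pi_{m-1}(F)$ correspond to $j(d)$. A section of $P$ over $B$ restricts to a map $\iota\colon S^{n-1}\to F$, and $e$ corresponds to $\iota_*$. We treat $\iota$ as the inclusion of a subcomplex. Since $P$ is contractible and trivial over $B$,
\begin{equation}\label{thom}
\Sigma F\simeq P/F\simeq S^n\wedge(\Omega Q)^+,\qquad
\widetilde H_i(F)\cong H_{i-n+1}(\Omega Q),
\end{equation}
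and $\Sigma\iota$ corresponds to $\In$. In particular the pair $(F,S^{n-1})$ is $(n+q-2)$--connected, and
\begin{equation}\label{first}
\pi_{n+q-1}(F,S^{n-1})\cong H_{n+q-1}(F)\cong H_q(\Omega Q)\cong\pi_{q+1}(Q).
\end{equation}

\begin{lem}\label{white}
If $\HC(d)=0$, then $\delta=\iota\circ\alpha+[\iota,\xi]$ for some $\alpha\in\pi_{m-1}(S^{n-1})$ and $\xi\in\pi_{n+q-1}(F)$.
\end{lem}

\begin{proof}
Represent $d$ by $f\colon(D^m,S^{m-1})\to(Q,*)$, with $*\in Q_0$ and with regular value $y$. Lift $f$ to $P$ by means of a contraction of $D^m$ to a boundary point. The composite into $P/F$ represents $E\delta$. Its Pontryagin--Thom data are the manifold $f^{-1}(y)$, framed by the derivative of $f$, and the paths given by the contraction. These differ from the data of $\deg^\#(d)$ only by reversing the loops and by transporting the framing along them (compare \cite[proof of Theorem 7.2]{K1}). Both operations preserve $\im\In_*$. So $E\delta\in\im\In_*$ by (a).

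It follows that the image of $\delta$ in $\pi_{m-1}(F/S^{n-1})$ suspends to zero. The space $F/S^{n-1}$ is $(n+q-2)$--connected and $m-1\le2(n+q-2)$. By Freudenthal's theorem this image is itself zero.

Now $m-1=(n-1)+(n+q-1)-1$. By the theorem of Blakers and Massey \cite{BM} on the first nonzero homotopy group of a triad, the kernel of
\[
\pi_{m-1}(F,S^{n-1})\longrightarrow\pi_{m-1}(F/S^{n-1})
\]
consists of the relative Whitehead products of $\iota$ with the elements of $\pi_{n+q-1}(F,S^{n-1})$.

It remains to see that each such element comes from $\pi_{n+q-1}(F)$, or equivalently that $\iota_*$ is injective on $\pi_{n+q-2}(S^{n-1})$. This holds because $E$ is injective on that group, as $q\le n-2$, and $\Sigma\iota=\In$ has a left inverse.
\end{proof}

The next lemma is related to the theorem of Halperin and Lemaire \cite{HL} that $j\otimes\mathbb Q=0$ unless $H^*(Q;\mathbb Q)$ has a single generator. We have to control torsion as well, so we argue directly.

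\begin{lem}\label{cup}
Suppose that $H^*(Q;\mathbb Q)$ is not generated by a class of degree $q+1$. If $\delta=\iota\circ\alpha+[\iota,\xi]$, then $\xi\in\im\iota_*$.
\end{lem}

\begin{proof}
Let $x\in\pi_{q+1}(Q)=H_{q+1}(Q)$ be the image of $\xi$ under \eqref{first}. We assume $x\ne0$ and derive a contradiction.

\smallskip\noindent\textbf{Step I.}
We find a coefficient ring $\Lambda$ and homogeneous classes $\kappa,\kappa',v,w\in H^*(Q;\Lambda)$, with $\deg\kappa=q+1$ and $q<r:=\deg\kappa'<n$, such that
\begin{equation}\label{classes}
\kappa(x)\ne0,\qquad v\kappa=w\kappa'=o,\qquad w\kappa=0 .
\end{equation}
Here $o\in H^n(Q;\Lambda)$ is the orientation class.

If $x$ has infinite order, let $\Lambda=\mathbb Q$ and choose $\kappa$ with $\kappa(x)\ne0$. Poincar\'e duality provides $v$. Since $\kappa$ does not generate the algebra, some class $\kappa'$ of positive degree $r$ lies outside the ideal $(\kappa)$. We have $r<n$ because $o\in(\kappa)$. By duality there is a $w$ with $w\kappa'=o$ and $w\kappa\cdot H^{r-q-1}(Q;\mathbb Q)=0$. By duality again, $w\kappa=0$.

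If $x$ has finite order, choose a cyclic direct summand $\Lambda=\Z_t$ of $\pi_{q+1}(Q)$ in which $x$ has a nonzero component. Let $\kappa$ be the projection onto it, and let $\kappa'\in H^{q+2}(Q;\Lambda)$ be the Bockstein of $\kappa$. Then $r=q+2<n$ by \eqref{dims}. A generator of the summand extends to a map $S^{q+1}\cup_te^{q+2}\to Q$. The two cells are cycles mod $t$ on which $\kappa$ and $\kappa'$, respectively, take the value $\pm1$. Let $v$ and $w$ be their Poincar\'e duals, with suitable signs. Finally $w\kappa\in H^{n-1}(Q;\Lambda)=0$.

\smallskip\noindent\textbf{Step II.}
Let $R\to Q$ be the pullback of the path fibration along
\[
(\kappa,\kappa')\colon Q\longrightarrow K(\Lambda,q+1)\times K(\Lambda,r).
\]
Its fiber is $L=K(\Lambda,q)\times K(\Lambda,r-1)$. Let $R_0$ be the preimage of $Q_0$, and let $c\in H^q(L;\Lambda)$ be the fundamental class of the first factor. Consider the Serre spectral sequence of $R\to Q$ with coefficients in $\Lambda$.

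The class $c$ transgresses to $\kappa$. So $\kappa$, and with it $o=v\kappa$, vanishes in $E_{q+2}$. Likewise $\kappa'$ vanishes in $E_{r+1}$. The only differential which could be nonzero on $wc$ is $d_{q+1}(wc)=\pm w\kappa=0$. So $wc$ is a permanent cycle, and $oc=\pm(wc)\kappa'$ vanishes in $E_{r+1}$.

Up to homotopy, $Q_0$ is the $(n-1)$--skeleton of $Q$, and
\[
E_1^{n,i}=E_2^{n,i}=H^{n+i}(R,R_0)\cong H^i(L).
\]
An element of this group which vanishes in $E_{s+1}$ is the coboundary of a class in $H^{n+i-1}(R_0)$ of Serre filtration at least $n-s$. We obtain classes
\[
\theta_1\in H^{n-1}(R_0;\Lambda),\qquad\theta_2\in H^{n+q-1}(R_0;\Lambda)
\]
with coboundaries $o$ and $oc$, and with filtrations at least $n-q-1$ and $n-r\ge1$.

The product $\theta_1\theta_2$ therefore has filtration at least $n-q$. But for any coefficients, $H^i(Q_0)\cong\widetilde H_{n-i}(Q)=0$ when $i\ge n-q$. Hence
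\begin{equation}\label{zero}
\theta_1\theta_2=0 .
\end{equation}

\smallskip\noindent\textbf{Step III.}
The natural map $P\to R$ over $Q$ is $\Omega(\kappa,\kappa')$ on fibers, and it restricts to a map $\phi\colon F\to R_0$. By \eqref{thom} and the naturality of the coboundary,
\[
\langle\theta_1,\phi_*\iota\rangle=\pm1,\qquad
\langle\theta_2,\phi_*\xi\rangle=\pm\kappa(x).
\]
The image of $\delta$ in $\pi_{m-1}(Q_0)$ is $\partial j(d)=0$. Since $\pi_{m-1}(L)=0$, also $\phi_*\delta=0$. So $\phi\iota\vee\phi\xi$ extends to a map
\[
Z:=(S^{n-1}\vee S^{n+q-1})\cup_{\iota_1\circ\alpha+[\iota_1,\iota_2]}e^m\longrightarrow R_0 ,
\]
where $\iota_1,\iota_2$ now denote the inclusions of these two spheres. In $H^*(Z)$ the product of the classes dual to the two spheres generates $H^m(Z)$. Thus $\theta_1\theta_2$ pulls back to $\pm\kappa(x)\ne0$. This contradicts \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
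One implication is (b). For the other let $\HC(d)=0$. In view of (c) we may assume that $m=2n+q-2$ and $\pi_{q+1}(Q)\ne0$.

First let $q=1$ and let $\pi_2(Q)$ be infinite, so that $n\ge4$. Choose a principal circle bundle $V\to Q$ whose Euler class maps $\pi_2(Q)$ onto $\Z$. Then $V$ is simply connected and $d$ lifts to $\hat d\in\pi_m(V)$. By Lemma \ref{circle}(i) we have $\deg^\#(\hat d)=0$. Since $m=2(n+1)-3$, statement (d) shows that $(\hat d,*)$ is loose. Now Lemmas \ref{circle}(ii) and \ref{local} give $j(d)\in\im e$.

In all other cases $H^*(Q;\mathbb Q)$ is not generated by a class of degree $q+1$. In particular $q+1<n$. Since $H^{n-q-1}(Q)\cong\pi_{q+1}(Q)\ne0$, we get $n-q-1\ge q+1$, so \eqref{dims} holds. Lemmas \ref{white} and \ref{cup} show that $\delta\in\im\iota_*$, that is, $j(d)\in\im e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Claim (i) follows from Theorems \ref{main}(i) and \ref{range}.

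For (ii) note that $j(d)=e(\alpha)$ implies $\coll_*(d)=\pm E\alpha$. If $\ker E\subset\ker h$, then $E\alpha\in E(\ker h)$ is equivalent to $\alpha\in\ker h$. So the same two theorems apply. It remains to check the inclusion for $m=2n-1$. If $n=3$, then $E$ is injective. If $n\ge4$, the EHP sequence shows that $\ker E$ is generated by $[\iota_{n-1},\iota_{n-1}]\circ\eta$. The cross term of its composite with $\iota_1+\iota_2$ is $(1\pm1)[\iota_1,\iota_2]\circ\eta=0$.

For (iii) recall that, when $E$ is injective, a finite $\MC$ equals $N^\#$ \cite[Theorem 1.14]{K1}. If all $k$ Nielsen classes are strongly essential, then $N^\#=\MCC$ by \eqref{chain} and \eqref{upper}. Otherwise we can choose the liftings so that $\omega^\#(\tilde f_1,\tilde f_2)=0$. The invariant $\omega^\#$ is additive, and selfcoincidence invariants lie in $\im\In_*$ \cite[Propositions 6.1 and 2.6]{K1}. Hence
\[
\deg^\#(d)=-\omega^\#(\tilde f_2,\tilde f_2)\in\im\In_* .
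\]
By (a) and claim (i), applied to $Q$, the number $\MC(\tilde f_1,\tilde f_2)$ is finite. So it equals $N^\#(\tilde f_1,\tilde f_2)=0$. By \eqref{liftloose}, $\MC(f_1,f_2)$ is finite as well, and it therefore equals $N^\#(f_1,f_2)$.
\end{proof}

\section{A Stiefel manifold and a Grassmannian}\label{sec6}

Let $V=V_{9,2}$ be the $15$--manifold of orthonormal $2$--frames in $\mathbb R^9$. It is the total space of the unit tangent bundle $\pi\colon V\to S^8$, and also of a principal circle bundle $\rho\colon V\to\widetilde G_{9,2}$. Write $P^i:=S^{i-1}\cup_2e^i$. The Gysin sequence shows that $V$ minus a point is homotopy equivalent to $P^8$.

We need two facts from homotopy theory.
\begin{enumerate}
\item[(A)] Toda's element $\sigma_{14}^2\in\pi_{28}(S^{14})$ is a suspension and has order $8$, while $\sigma_{15}^2=E\sigma_{14}^2\in\pi_{29}(S^{15})$ has order $4$ (cf Toda \cite[Theorem 10.3]{T}).
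\item[(B)] The homotopy fiber $\Phi$ of the pinch map $P^{15}\to S^{15}$ has the form $S^{14}\cup e^{28}\cup e^{42}\cup\cdots$, where $e^{28}$ is attached by $2[\iota_{14},\iota_{14}]$ (cf Gray \cite{Gr}).
\end{enumerate}
We also use the formula $\partial(E\gamma)=\partial(\iota_i)\circ\gamma$, valid in the homotopy sequence of any fibration over $S^i$.

\begin{lem}\label{deg4}
There is a map $g\colon S^{15}\to V$ of degree $\pm4$ such that $\pi\circ g$ has Hopf invariant $2$.
\end{lem}

\begin{proof}
In the homotopy sequence of $\pi$ we have $\partial\iota_8=2\iota_7$, for a suitable orientation of the fiber. Since $S^7$ is an H--space, $\partial(E\gamma)=2\gamma$ for all $\gamma\in\pi_{14}(S^7)$. Let $\sigma\in\pi_{15}(S^8)$ have Hopf invariant $1$. Then $z:=2\sigma-E(\partial\sigma)$ has Hopf invariant $2$ and $\partial z=0$. So $z=\pi\circ g$ for some $g$.

The mapping cone of $\pi$ is the Thom space of $TS^8$. Its Thom class $U$ restricts to twice a generator on $S^8$, and $U^2$ is twice a generator. Pulling $U^2$ back to the mapping cone of $z$ gives $2\deg g=\pm4\cdot2$.
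\end{proof}

For the next lemma compare Mukai--Skopenkov \cite{MS}, who study liftings of Whitehead squares to mod $2$ Moore spaces.

\begin{lem}\label{nolift}
The class $2\sigma_{15}^2$ does not lift through the pinch map $P^{15}\to S^{15}$.
\end{lem}

\begin{proof}
Let $i\colon S^{14}\to\Phi$ be the bottom cell. Since $\pi_{14}(P^{15})\cong\Z_2$, we have $\partial\iota_{15}=\pm2i$. As $\sigma_{14}^2$ is a suspension,
\[
\partial(2\sigma_{15}^2)=\pm i_*(4\sigma_{14}^2).
\]
By (B), the group $\pi_{29}(\Phi,S^{14})\cong\pi_{29}(S^{28})$ is generated by an element with boundary $(2[\iota_{14},\iota_{14}])\circ\eta_{27}=0$. So $i_*$ is injective on $\pi_{28}(S^{14})$, and $\partial(2\sigma_{15}^2)\ne0$ by (A).
\end{proof}

\begin{prop}\label{stiefel}
The map $\hat f:=g\circ\sigma_{15}^2\colon S^{29}\to V$ satisfies $\deg^\#(\hat f)=0$, but $(\hat f,*)$ is not loose.
\end{prop}

\begin{proof}
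By the relative Hurewicz theorem, $j(g)=e(\pm4\iota_{14})$. Composing with the cone on the suspension $\sigma_{14}^2$ gives $j(\hat f)=e(\pm4\sigma_{14}^2)$. By (A) and statement (b) of Section \ref{sec5},
\[
\deg^\#(\hat f)=\pm\In_*(4\sigma_{15}^2)=0 .
\]

Suppose that $(\hat f,*)$ is loose. Then $\hat f$ factors up to homotopy through some $\psi\colon S^{29}\to P^8=\Sigma P^7$. The composite $P^8\to V\to S^8$ is either trivial or the pinch map, since $[P^8,S^8]\cong\Z_2$. In both cases it is the suspension of a map $s\colon P^7\to S^7$.

Apply the James--Hopf invariant $H\colon\pi_*(\Sigma X)\to\pi_*(\Sigma X\wedge X)$. It is natural in $X$ and satisfies $H(z\circ E\gamma)=H(z)\circ E\gamma$. By Lemma \ref{deg4} we obtain
\[
\pm2\sigma_{15}^2=H(\pi\circ g\circ\sigma_{15}^2)=H(\Sigma s\circ\psi)=\Sigma(s\wedge s)_*H(\psi).
\]
But $\Sigma(s\wedge s)$ factors through $\Sigma(s\wedge\mathrm{id})\colon P^{15}=\Sigma P^7\wedge S^7\to S^{15}$, which is either trivial or the pinch map. In both cases $2\sigma_{15}^2$ lifts through the pinch map. This contradicts Lemma \ref{nolift}.
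\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $f:=\rho\circ\hat f$. By Proposition \ref{stiefel} and Lemma \ref{circle}(i), $\omega^\#(f,*)=0$. By Proposition \ref{stiefel} and Lemma \ref{circle}(ii), $\MC(f,*)=\infty$.
\end{proof}

\end{document}
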